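% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1100 \NoBlackBoxes
\def\Hilb{\operatorname{Hilb}}
\def\Sym{\operatorname{Sym}}
\def\He{\operatorname{He}}
\def\C{\Bbb C}
\def\P{\Bbb P}
\def\O{\Cal O}
\def\bv{\bold v}

\topmatter
\title Nef cones of Hilbert schemes of nodal curves\endtitle
\abstract
For every $m$ we find the exact nef threshold of the tautological divisors on the Hilbert scheme of $m$ points of a very general nodal curve with at least $m$ components, when the components meet one another in about the same large number of points and have comparatively small genus. The nef cone is bounded there by matching polynomials of the dual graph. If any two components meet in $r$ points, the threshold is $\sqrt{r/2}$ times the largest zero of the $m$-th Hermite polynomial. As a consequence, nef thresholds on Hilbert schemes of points of smooth surfaces can be algebraic numbers of arbitrarily large degree.
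\endabstract
\endtopmatter

\document

A line bundle $L$ on a projective curve $C$ induces a tautological bundle $L^{[m]}$ on the Hilbert scheme $\Hilb_m(C)$, and a basic question is how positive $L$ must be for $\det L^{[m]}$ to be nef. For a very general smooth curve of genus $g$ the answer is classical when $m$ is at least the gonality. Pacienza \cite{P} found it for the next smaller $m$ when $g$ is even. At the other extreme, $m=2$, Kouvidakis \cite{Ko} showed that for square $g$ the only obstruction is the self-intersection number. The same statement for all $g\geq 10$ was reduced in \cite{CK, Ro}, by degeneration to nodal curves, to Nagata's conjecture, which has now been proved \cite{O1}. For $m\geq3$ and $g$ much larger than $m$, the volume suggests a threshold that is algebraic of high degree.

The purpose of this note is to establish such thresholds exactly, in every dimension $m$, for a large class of nodal curves. Their Hilbert schemes were described by Ran \cite{R}, with a view to enumerative questions about tautological bundles. Let $C$ have components $C_v$ of arithmetic genus $g_v$, and let $C_u$ meet $C_v$ in $r_{uv}$ points. If $L$ has degree $a_v$ on $C_v$, then $\det L^{[m]}$ has numerical class
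$$D(a)=\sum_v a_vx_v-\delta .$$
Here $x_v$ is the divisor of subschemes containing a given general point of $C_v$, and $\delta=-c_1(\O^{[m]})$ is half the discriminant. We allow the $a_v$ to be real. For a set $U$ of components, consider the {\it matching polynomial} of Heilmann and Lieb \cite{HL},
$$\mu(U)=\sum_M\ \prod_{\{u,v\}\in M}(-w_{uv})\prod_{v\in U\setminus\bigcup M}a_v,\tag 1$$
where $w_{uv}=r_{uv}/2$ and $M$ runs over all collections of disjoint pairs in $U$. If $|U|=l$ and all $a_v=y$, $w_{uv}=1$, this is the Hermite polynomial $\He_l(y)$. We denote its largest zero by $\xi_l$. Thus $\xi_2=1$, $\xi_3=\sqrt3$, $\xi_4=\sqrt{3+\sqrt6}$.

Fix $m\geq2$ and $0<\gamma<1$, and suppose that $C$ is very general, with $r_{uv}\leq r$ and $g_v\leq\gamma r/2$, where $r$ is large. We find (Theorem 6) that throughout a region $a_v\geq(\xi_m-\eta)\sqrt{r/2}$, with $\eta>0$,
$$D(a)\text{ is nef}\iff \mu(U)\geq0\text{ for every set $U$ of $m$ components}.$$
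In particular (Corollary 7), if some $m$ components meet pairwise in exactly $r$ points, then
$$a\sum_v x_v-\delta\ \text{ is nef}\iff a\geq\xi_m\sqrt{r/2}.$$
So on these Hilbert schemes, volume is the only obstruction to nefness. Placing $C$ on a suitable surface, we obtain (Corollary 8) smooth polarized surfaces $S$ for which the nef threshold on $\Hilb_m(S)$ is a rational multiple of $\xi_m$. For even $m\geq4$ this number has degree $m$ over $\Bbb Q$.

The proof treats the components of $\Hilb_m(C)$ in two different ways. On those where the $m$ points lie on distinct components of $C$, the recursion satisfied by (1) is realized by a degeneration. This reduces the problem, without loss, to the recent Nagata-type results for surfaces. On the other components we prove a bound with an error term, by counting sections and differentiating in the moduli of $C$. The hypothesis $\gamma<1$ leaves room for the error. For irreducible curves our method does not give the exact threshold (see Remark 9).

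We work over $\C$, and divisor classes are real numerical classes. A nodal curve is {\it very general} if it is so among the curves with the same dual graph and geometric genera. We shall often use the fact that in a projective family over an irreducible base, a class that is nef on one fibre is nef on the very general fibre \cite{L, 1.4.14}. Let $\nu:\tilde C=\coprod\tilde C_v\to C$ be the normalization, and let $p_h,q_h$ be the preimages of a node $h$. Besides $w_{uv}=r_{uv}/2$ for $u\neq v$, we put $w_{vv}=g_v$.

We begin by parametrizing the components of the Hilbert scheme. Set $I=\{1,\dots,m\}$. Let $\bv=(v_i)_{i\in I}$ be a list of components in which $v$ occurs $d_v$ times, and put
$$Y=\prod_v\Sym^{d_v}(\tilde C_v).$$
For $p\in\tilde C$ let $H_p\subset Y$ be the locus of divisors containing $p$. Let $X_{\bv}$ be the blow-up of $Y$ in the product of the ideals of the loci $H_{p_h}\cap H_{q_h}$, and let $E_h$ be the inverse image of the $h$-th locus. Finally let $\delta_Y$ be half the discriminant on $Y$. If all $\tilde C_v$ are rational, then $Y=\prod\P^{d_v}$ and $\delta_Y=\sum(d_v-1)x_v$, where $x_v$ is the hyperplane class.

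\proclaim{Lemma 1} (i) There are morphisms $X_{\bv}\to\Hilb_m(C)$ whose images cover $\Hilb_m(C)$. The class $x_v$ pulls back to that of $H_p$, $p\in\tilde C_v$, and $\delta$ pulls back to $\delta_Y+\sum E_h$.

(ii) If the $v_i$ are distinct, then on $X_{\bv}$ we have $D(a)^m=m!\,\mu(\{v_1,\dots,v_m\})$.
\endproclaim

\demo{proof} Write $X=X_{\bv}$ and let $\Cal D\subset\tilde C\times X$ be the universal divisor. The sheaf $\O_{C\times X}$ is the kernel of the map
$$\nu_*\O\to\bigoplus_h\O_{h\times X}$$
taking the difference of the values at $p_h$ and $q_h$. This map carries $\nu_*\O(-\Cal D)$ onto $\bigoplus_h\O_{h\times X}(-E_h)$. Let $\Cal I$ be the kernel of the latter surjection. Its source and target are flat over $X$, so $\Cal I$ is flat and its restriction to each fibre embeds in $\nu_*\O_{\tilde C}$. Hence $\Cal I$ is the ideal of a subscheme $Z\subset C\times X$ that is flat over $X$. In $K$-theory we have
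$$[\O_Z]=[\nu_*\O_{\Cal D}]-\sum_h[\O_{h\times E_h}].$$
So $Z$ has length $m$ over $X$, and taking determinants of direct images gives the formula for $\delta$. Away from the nodes $Z$ equals $\Cal D$, which gives the formula for $x_v$. The images of the $X_{\bv}$ are closed and contain all subschemes of the smooth locus of $C$. These are dense in $\Hilb_m(C)$ by \cite{R, Corollary 4}. This proves (i).

In (ii) we have $\delta_Y=0$, and only nodes joining two different $C_{v_i}$ contribute. For such a node $h\in C_u\cap C_v$, the class $E_h$ is pulled back from the blow-up of $\tilde C_u\times\tilde C_v$ at a point, so
$$E_h^2=-x_ux_v,\qquad E_hx_u=E_hx_v=x_u^2=0 .$$
Also $E_hE_{h'}=0$ if $h'\neq h$ lies on $C_u$ or $C_v$. A monomial of degree $m$ containing $E_h$ exactly once therefore vanishes: either one of these relations applies, or its other $m-1$ factors come from a variety of dimension $m-2$. The remaining monomials give $m!$ times (1).\qed\enddemo

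\remark{Remark 1.1} For a single node, a blow-up description of the components is in \cite{Ki, \S5}.\endremark

Formula (1) makes sense for subsets $U$ of any finite set $I$ carrying real {\it weights} $a_i$ and $w_{ij}=w_{ji}\geq0$. We write $U-i$ for $U\setminus\{i\}$. Then $\mu(\emptyset)=1$, and for $i\in U$
$$\mu(U)=a_i\,\mu(U-i)-\sum_{j\in U-i}w_{ij}\,\mu(U-i-j).$$
Suppose $\mu$ is positive on all proper subsets of $I$. In terms of the ratios $\rho(U,i)=\mu(U)/\mu(U-i)$, the recursion becomes
$$\rho(U,i)=a_i-\sum_{j\in U-i}\frac{w_{ij}}{\rho(U-i,j)}.\tag 2$$
The following comparison is the familiar induction behind Shearer's form of the Lov\'asz local lemma \cite{Sh}.

\proclaim{Lemma 2} Suppose $\mu$ is positive on all proper subsets of $I$. Let $s(U)$, $U\subseteq I$, be real numbers with $s(\emptyset)=1$, such that
$$s(U)\geq a_i\,s(U-i)-\sum_{j\in U-i}w_{ij}\,s(U-i-j)$$
whenever $i\in U$ and $s$ is positive on the proper subsets of $U$. Then $s$ is positive on all proper subsets of $I$, and $s(U)/s(U-i)\geq\rho(U,i)$ for all $i\in U\subseteq I$.

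This applies in particular when $s$ is the matching polynomial for weights $a_i'\geq a_i$ and $0\leq w'_{ij}\leq w_{ij}$.
\endproclaim

\demo{proof} Use induction on $|U|$. Divide the given inequality by $s(U-i)$ and compare with (2).\qed\enddemo

Next we need the case of surfaces, for real classes. For a convex body $P\subset\Bbb R^2$, let $s_k$ be the largest $s$ such that the monomials with exponents in $kP$ separate $s$-jets at $r$ general points of $(\C^*)^2$. Put $\varepsilon(P;r)=\lim s_k/k$. We use the following facts from \cite{O2}, in the form given by Ito \cite{I, \S\S2--4 and Proposition 8.1}.

(a) $\varepsilon(P;r)$ is monotone in $P$, invariant under translation and homogeneous under dilation. The same limit, formed with the sections of the powers of an ample line bundle, is its Seshadri constant at $r$ very general points.

(b) $\varepsilon(P;r)$ does not increase under {\it compression}, that is, when all vertical (or all horizontal) chords of $P$ are slid along their lines so as to start on a coordinate axis.

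(c) Let $\Delta(A,B)$ be the triangle with vertices $(0,0),(A,0),(0,B)$. If $A,B\geq3$ are real and $AB=r$, then $\varepsilon(\Delta(A,B);r)=1$.

\proclaim{Lemma 3} Let $A,B\geq6$ be real numbers such that $2AB$ is an integer. On the blow-up of $\P^1\times\P^1$ at $2AB$ or fewer very general points, the class $Ax_1+Bx_2-\sum E_h$ is nef.
\endproclaim

\demo{proof} We may assume that $A\geq B$ and that there are $r=2AB$ points. By (a) and (c), $\varepsilon(\Delta(4A',B'/2);r)\geq1$ whenever $A'\geq A$ and $B'\geq B$. So it suffices to prove, for all {\it rational} $A\geq B>0$ and all $r$, that the $r$-point Seshadri constant of the class $(A,B)$ is at least $\varepsilon(\Delta(4A,B/2);r)$. Let $P$ be the trapezoid with vertices
$$(0,0),\quad(2A+2B,0),\quad(4A,B/2),\quad(2A+2B,B/2).$$
One of its diagonals is vertical, so vertical and then horizontal compression turn it into $\Delta(4A,B/2)$. By (b) it is enough to bound the Seshadri constant below by $\varepsilon(P;r)$. For this we degenerate theta functions, as in \cite{O1}.

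Let $E=\C^*/q^{\Bbb Z}$, $0<q<1$. For an integer $\ell>0$ and $c\in\Bbb R$, the holomorphic solutions of $\theta(qz)=q^cz^{-\ell}\theta(z)$ are the sections of a line bundle $M(\ell,c)$ of degree $\ell$ on $E$. Both $\ell$ and $c$ add under tensor product. The Laurent coefficients of a solution satisfy $\theta_{n+\ell}=q^{n-c}\theta_n$. Therefore for each integer $i$ with $c<i<c+\ell$ there is a solution tending to $z^i$, locally uniformly, as $q\to0$.

Choose $c_1,c_2$ with $c_1+c_2=-2(A+B)/B$ and $c_1-c_2\notin\Bbb Z$. The bundles $M(2,c_1)$ and $M(2,c_2)$ are not isomorphic, so they embed $E$ in $\P^1\times\P^1$ as a curve $G=0$ of type $(2,2)$. Let $kA,kB$ be integers and $0<j<kB/2$. The bundle $\O(kA-2j,kB-2j)$ restricts on $E$ to $M(\ell(j),c(j))$, where
$$\ell(j)=2k(A+B)-8j,\qquad c(j)=k(Ac_1+Bc_2)+4j(A+B)/B .$$
Restriction of sections is surjective, because $H^1(\O(\alpha,\beta))=0$ for $\alpha,\beta\geq-1$. The pairs $(i,j)$ with $c(j)<i<c(j)+\ell(j)$ are the interior lattice points of $kP'$, where $P'$ is a fixed translate of $P$. For each of them choose $\theta_{ij}\to z^i$ as above, and a section $f_{ij}$ restricting to $\theta_{ij}$.

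Suppose the monomials $z^iy^j$ separate $s$-jets at $r$ points. For small $q$ so do the functions $\theta_{ij}(z)y^j$, and the points may then be moved into any open subset of $\C^*\times\C$. Fix such a $q$. Near a point of $E$, extend $z$ and the trivializations of the $M(2,c_i)$ to the surface, and take $y=G$ as second coordinate. The sections $G^jf_{ij}$ of $\O(kA,kB)$ then read $y^j(\theta_{ij}(z)+O(y))$. After the substitution $y\mapsto ty$ and division by $t^j$, they tend to $\theta_{ij}(z)y^j$ as $t\to0$. So they too separate $s$-jets at $r$ points. Apply this to the exponents in $kP''$, where $P''$ is a slightly smaller copy of $P'$ in its interior. The required bound follows from (a).\qed\enddemo

We now come to the exact result for points on distinct components.

\proclaim{Theorem 4} Let $C$ be very general, with all $\tilde C_v$ rational, and let $v_1,\dots,v_m$ be distinct. Give $I$ the weights $a_i=a_{v_i}$ and $w_{ij}=w_{v_iv_j}$. Suppose that $\mu$ is positive on all proper subsets of $I$, and that
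$$\rho(U,j)\geq6,\qquad w_{ij}/\rho(U,j)\geq6\qquad\text{whenever } j\in U\subset I,\ i\in I\setminus U.\tag 3$$
Then $D(a)$ is nef on $X_{\bv}$ if and only if $\mu(I)\geq0$.
\endproclaim

\demo{proof} Necessity follows from Lemma 1(ii). For $U\subseteq I$ let $X_U$ be the variety attached to $(v_i)_{i\in U}$, a blow-up of $(\P^1)^U$. Let $E_{ij}$ be the sum of the $E_h$ over the $2w_{ij}$ nodes joining $C_{v_i}$ to $C_{v_j}$, and put
$$D_U=\sum_{i\in U}a_ix_i-\sum_{\{i,j\}\subseteq U}E_{ij}.$$
We claim that
$$D_U-\rho(U,i)\,x_i\ \text{ is nef on }X_U\quad\text{for all }i\in U.\tag 4$$
For $U=I$ this gives the theorem, since $\rho(I,i)\geq0$ and $x_i$ is nef.

We prove (4) by induction on $|U|$. If $|U|=1$ the class is zero. Otherwise, by (2), the coefficient of $x_i$ in it is
$$\sum_{j\in U-i}c_j,\qquad\text{where}\quad c_j=w_{ij}/\rho(U-i,j).$$
Degenerate the $i$-th factor $\P^1$ to a chain of smooth rational curves $T_j$, one for each $j\in U-i$. Let the points lying over $C_{v_i}\cap C_{v_j}$ specialize to very general points of $T_j$. Leave the other factors and their marked points unchanged. Represent $(\sum c_j)x_i$ on the family by $\sum c_j\Sigma_j$, where $\Sigma_j$ is a section through a smooth point of the chain lying on $T_j$.

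The centres to be blown up are smooth over the base. Two of them are either disjoint or defined by disjoint sets of coordinates, so the blow-up commutes with passage to fibres. We thus get a degeneration of varieties $X_U$ whose special fibre has one component for each $j\in U-i$. This component maps to $X_{U-i}$, and also to the blow-up of $T_j\times\P^1$ at $2w_{ij}$ very general points. It does not meet $E_{ik}$ for $k\neq j$. So the class (4) restricts on it to
$$\bigl(c_jx_i+\rho(U-i,j)\,x_j-E_{ij}\bigr)+\bigl(D_{U-i}-\rho(U-i,j)\,x_j\bigr).$$
Since $2c_j\,\rho(U-i,j)=2w_{ij}$, the first summand is nef by (3) and Lemma 3. The second is nef by induction. Hence (4) holds on the special fibre, and so for a very general configuration.\qed\enddemo

\remark{Remark 4.1} Unwound, the induction runs along Godsil's tree of paths \cite{G}. The splitting of the $i$-th factor into a chain is a geometric counterpart of the splitting of one tensor factor by which He, Li, Sun and Zhang \cite{HLSZ} show that Shearer's bound is attained by generic linear conditions. Our conditions are fat points, with two parameters each, and are far from generic in that sense.\endremark

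When several of the $m$ points lie on one component of $C$, they see the same nodes, and this degeneration can no longer separate them. The following estimate applies to every component of the Hilbert scheme.

\proclaim{Theorem 5} There is a constant $K$, depending only on $m$, with the following property. Let $C$ be very general, with all $\tilde C_v$ rational, and let $\bv$ be arbitrary. Let $R\geq1$, and suppose $I$ carries weights $0<b_i\leq R$ and $w_{ij}\geq w_{v_iv_j}$ whose matching polynomial is positive on all subsets of $I$. If
$$a_{v_i}\geq b_i+K\sqrt R\qquad\text{for all }i\in I,$$
then $D(a)$ is nef on $X_{\bv}$.
\endproclaim

\demo{proof} Let $T\to X_{\bv}$ be a map from a smooth projective curve. After replacing $T$ by a finite cover, we may write the corresponding family of divisors as $z_1+\dots+z_m$, with $z_i:T\to\tilde C_{v_i}=\P^1$. Let $J\subseteq I$ contain one index for each of the distinct nonconstant maps among the $z_i$. For $i\in J$ let $k_i$ be the number of times $z_i$ occurs, and put
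$$e_i=\deg z_i,\qquad e=\sum_{i\in J}k_ie_i=\sum_vx_v\cdot T .$$
In the estimates $O(e)$ and $O(\sqrt R\,e)$ below, the constants depend only on $m$. As $\delta_Y\cdot T\leq me$, it suffices by Lemma 1 to prove
$$\sum_hE_h\cdot T\leq\sum_{i\in J}k_ib_ie_i+O(\sqrt R\,e).\tag 5$$

{\it Step 1: reduction to contacts of pairs.} The class $H_{p_h}+H_{q_h}-E_h$ is globally generated, so $E_h\cdot T\leq2e$ for every $h$. This settles the case $e=0$. It also allows us to discard the nodes, at most $m$ in number, for which $p_h$ or $q_h$ is the value of a constant $z_i$.

Let $o_\tau(i,p)$ be the multiplicity of $\tau\in T$ in the divisor $z_i^*(p)$, taken to be $0$ if $p\notin\tilde C_{v_i}$. For the remaining nodes,
$$E_h\cdot T=\sum_{\tau\in T}\min\Bigl(\sum_{i\in J}k_i\,o_\tau(i,p_h),\ \sum_{j\in J}k_j\,o_\tau(j,q_h)\Bigr).$$
Call $(h,\tau)$ a {\it contact} if its term is nonzero. For each contact choose indices $i,j$ that maximize $o_\tau(i,p_h)$ and $o_\tau(j,q_h)$. They are distinct. Put
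$$\lambda_{h,\tau}=\min\bigl(k_i\,o_\tau(i,p_h),\ k_j\,o_\tau(j,q_h)\bigr),\qquad\lambda_h=\sum_\tau\lambda_{h,\tau}.$$
If $i'\neq i$ and $o_\tau(i',p_h)>0$, then $z_i$ and $z_{i'}$ agree at $\tau$ to order at least $o_\tau(i',p_h)$. The same holds at $q_h$. Two distinct maps $z_i,z_{i'}$ to the same line have $e_i+e_{i'}$ coincidences in all. Hence
$$\sum_hE_h\cdot T\leq\sum_h\lambda_h+O(e).$$

{\it Step 2: heavy nodes.} Call $h$ {\it heavy} if $\lambda_h>e/\sqrt R$, and {\it light} otherwise. Suppose there are $n\geq1$ heavy nodes. For $i\neq j$ in $J$, those with $p_h\in\tilde C_{v_i}$ and $q_h\in\tilde C_{v_j}$ give at most $n$ very general points $(p_h,q_h)$ of $\P^1\times\P^1$. Apply Lemma 3, with $A=B=6\sqrt n$, to the curve $(z_i,z_j)$. We get
$$\sum_{h\text{ heavy}}\ \sum_\tau\min\bigl(o_\tau(i,p_h),o_\tau(j,q_h)\bigr)\leq6\sqrt n\,(e_i+e_j).$$
Summing over $i,j$ and using $k_i,k_j\leq m$ gives
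$$ne/\sqrt R\leq\sum_{h\text{ heavy}}\lambda_h\leq12m^2\sqrt n\,e .$$
So $\sqrt n\leq12m^2\sqrt R$, and the heavy nodes contribute $O(\sqrt R\,e)$.

{\it Step 3: an auxiliary polynomial.} Choose affine coordinates on the $\tilde C_v$ in which all $p_h,q_h$ are finite. Let $N$ be large and $n_i=\lfloor Nk_ib_i\rfloor$. We claim there is a nonzero polynomial $f$ in variables $Z_i$, $i\in J$, of degree at most $n_i$ in $Z_i$, with the following property. Whenever $i\neq j$, $p_h\in\tilde C_{v_i}$ and $q_h\in\tilde C_{v_j}$, the expansion of $f$ involves $(Z_i-p_h)^\alpha(Z_j-q_h)^\beta$ only if
$$\alpha/k_i+\beta/k_j\geq N.\tag 6$$

An unordered pair $\{i,j\}$ carries such conditions at $2w_{v_iv_j}$ points of the $(Z_i,Z_j)$-plane. This holds also for $v_i=v_j$, where each of the $g_{v_i}$ nodes of $C_{v_i}$ gives two points. So the number of Taylor coefficients required to vanish for this pair is at most some $Q_{ij}=N^2k_ik_jw_{ij}+O(N)$.

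For $U\subseteq J$ let $W_U$ be the space of polynomials in the $Z_i$, $i\in U$, that satisfy the degree bounds and the conditions for pairs in $U$. Put $s(U)=\dim W_U$. Take a polynomial of degree at most $n_i$ in $Z_i$ with coefficients in $W_{U-i}$. Each of its Taylor coefficients with respect to $(Z_i,Z_j)$ lies in $W_{U-i-j}$. Therefore
$$s(U)\geq(n_i+1)\,s(U-i)-\sum_{j\in U-i}Q_{ij}\,s(U-i-j).$$
The matching polynomial of $U$ for the weights $n_i+1$, $Q_{ij}$, divided by $\prod_{i\in U}Nk_i$, tends to that for the weights $b_i$, $w_{ij}$. So it is positive for large $N$, and Lemma 2 gives $s(J)>0$, as claimed.

{\it Step 4: differentiation in moduli.} Put $P=(\P^1)^J$ and $z=(z_i):T\to P$, and let $\Cal N$ be the cokernel of $T_T\to z^*T_P$. Consider the data consisting of $T$, $z$ and the points $\tau$ of contact, subject to the conditions that $z_i^*(p)\geq o_\tau(i,p)\,\tau$ for the preimages $p$ of the nodes. Such data form countably many families of finite type over the space of configurations $(p_h,q_h)_h$. Stratify these families by smooth varieties. By generic smoothness, every stratum is smooth over the configuration space at all points above a very general configuration. So our data deform analytically when the $p_h,q_h$ are moved freely.

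Moving one such point $p$ gives a section $\sigma_p\in H^0(T,\Cal N)$. Let $(h,\tau)$ be a contact with chosen indices $i,j$, and let $t$ be a fibre coordinate on the family that vanishes along the deformation of $\tau$. Near $\tau$ the section $\sigma_p$ is represented by $\partial z/\partial p$. Writing $o=o_\tau(i,p_h)$ and $o'=o_\tau(j,q_h)$, we find that its $i$-th and $j$-th components are
$$\partial p_h/\partial p+O(t^{o}),\qquad\partial q_h/\partial p+O(t^{o'}).\tag 7$$

View $f$ as a section of $\Cal L=\O_P((n_i)_{i\in J})$. Let $\kappa$ be its multiplicity along $z(T)$, so that
$$\kappa\leq\sum n_i\leq mNR .$$
The derivatives of order $\kappa$ define a nonzero symmetric $\kappa$-linear form $F$ on $z^*T_P$, with values in $z^*\Cal L$. The derivatives of order $\kappa-1$ vanish identically on $T$, so $F$ vanishes when one argument is tangent to $T$. Thus $F$ is a form on $\Cal N$.

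As $T_P$ is globally generated, there is a nonzero section
$$\Phi=F(\zeta_1,\dots,\zeta_\kappa)\in H^0(T,z^*\Cal L)$$
in which each $\zeta_\ell$ is either a global vector field on $P$, or a $\sigma_p$ with $p$ over a light node. Choose $\Phi$ with the largest possible number of arguments of the second kind. By maximality, $\Phi$ does not change if we locally add, to the arguments of the first kind, combinations of these $\sigma_p$ with holomorphic coefficients. Let $\kappa_h'$ and $\kappa_h''$ be the numbers of arguments chosen to be $\sigma_{p_h}$ and $\sigma_{q_h}$, and put $\kappa_h=\kappa_h'+\kappa_h''$. Then $\sum\kappa_h\leq\kappa$.

We bound the order of $\Phi$ at a point $\tau$. The contacts $(h,\tau)$ with $h$ light use disjoint pairs of indices $i,j$. By (7), the components of their $\sigma_{p_h},\sigma_{q_h}$ in these indices form the identity matrix modulo $t$. So we may modify the arguments of the first kind near $\tau$ to make all their components in these indices zero. Now $\Phi$ is the coefficient of $\epsilon_1\cdots\epsilon_\kappa$ in
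$$f\Bigl(z(t)+\sum_\ell\epsilon_\ell\zeta_\ell(t)\Bigr),\qquad\epsilon_\ell^2=0 .$$
By (7), this substitution turns $Z_i-p_h$ into a sum of $\kappa'_h$ of the $\epsilon_\ell$ plus a multiple of $t^o$. Similarly it turns $Z_j-q_h$ into a sum of $\kappa''_h$ of the $\epsilon_\ell$ plus a multiple of $t^{o'}$. Hence a monomial satisfying (6) acquires order in $t$ at least
$$o\max(\alpha-\kappa_h',0)+o'\max(\beta-\kappa_h'',0)\geq\lambda_{h,\tau}\Bigl(\frac{\alpha-\kappa_h'}{k_i}+\frac{\beta-\kappa_h''}{k_j}\Bigr)\geq\lambda_{h,\tau}(N-\kappa_h).$$
Every Taylor monomial of $f$ at $z(\tau)$ satisfies (6) for all the contacts at $\tau$ at once, so these bounds add. Summing over $\tau$,
$$N\sum_{i\in J}k_ib_ie_i\ \geq\ \deg z^*\Cal L\ \geq\sum_{h\text{ light}}(N-\kappa_h)\lambda_h\ \geq\ N\sum_{h\text{ light}}\lambda_h-\kappa e/\sqrt R .$$
Thus the light nodes contribute at most $\sum k_ib_ie_i+m\sqrt R\,e$. Together with Steps 1 and 2 this proves (5).\qed\enddemo

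\remark{Remark 5.1} The count in Step 3 is the case of pair conditions of the quantum Shearer bound of \cite{SMLM}. The idea of bounding a curve by differentiating it with respect to the points that it is required to meet goes back to Ein--Lazarsfeld \cite{EL} and Xu \cite{X}.\endremark

We can now assemble the components, and drop the assumption that the $\tilde C_v$ are rational.

\proclaim{Theorem 6} Given $m\geq2$ and $0<\gamma<1$, there are $\eta>0$ and $r_0$ with the following property. Let $r\geq r_0$, and let $C$ be a very general nodal curve with
$$r_{uv}\leq r\quad(u\neq v),\qquad g_v\leq\gamma r/2 .$$
Suppose $a_v\geq(\xi_m-\eta)\sqrt{r/2}$ for all $v$. Then $D(a)$ is nef on $\Hilb_m(C)$ if and only if $\mu(U)\geq0$ for every set $U$ of $m$ components of $C$. If the inequalities on the $a_v$ and the $\mu(U)$ are all strict, then $D(a)$ is ample.
\endproclaim

\demo{proof} Necessity is Lemma 1(ii). For sufficiency we may fix $a$, since it is enough to treat a countable dense set of the admissible $a$. Specialize $C$ to a curve whose components have rational normalization, by giving the components further nodes. This preserves the $r_{uv}$ and the $g_v$, and $D(a)$ is defined on the relative Hilbert scheme. So we may assume that $C$ is very general with all $\tilde C_v$ rational. By Lemma 1 we must show that $D(a)$ is nef on every $X_{\bv}$.

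Put $w=r/2$. The numbers $\xi_l$ increase strictly with $l$, so $\He_l(\xi_m)>0$ for $l<m$. We can therefore choose $y<\xi_m$ such that
$$\He_l(y)>0\ \ (l<m),\qquad\He_m(y)+(1-\gamma)\He_{m-2}(y)>0,\qquad\He_m(y)+\He_{m-1}(y)>0 .$$
Set $\eta=(\xi_m-y)/2$ and $R=(\xi_m+1)\sqrt w$. For large $r$ we have $R\geq1$ and $K\sqrt R\leq\eta\sqrt w$. There are three cases.

Suppose first that $w_{v_iv_j}\leq\gamma w$ for some $i\neq j$. This includes every $\bv$ with a repetition. Give that pair the weight $\gamma w$, all other pairs the weight $w$, and all indices the weight $y\sqrt w$. The matching polynomial of a set with $l$ elements is $w^{l/2}(\He_l(y)+(1-\gamma)\He_{l-2}(y))$ if the set contains the pair. Otherwise $l<m$ and it is $w^{l/2}\He_l(y)$. These are all positive, so Theorem 5 applies.

Suppose next that $a_{v_i}\geq R$ for some $i$. Give that index the weight $(y+1)\sqrt w$, the other indices the weight $y\sqrt w$, and all pairs the weight $w$. The matching polynomials are now $w^{l/2}(\He_l(y)+\He_{l-1}(y))$, or $w^{l/2}\He_l(y)$ with $l<m$. Again Theorem 5 applies.

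In the remaining case the $v_i$ are distinct, and
$$\gamma w<w_{v_iv_j}\leq w,\qquad y\sqrt w\leq a_{v_i}<R .$$
Compare these weights with the constant weights $y\sqrt w$ and $w$, using Lemma 2. We find that $\mu$ is positive on the proper subsets $U$ of $I$. Together with (2), the lemma also gives, for $1\leq|U|=l<m$,
$$\sqrt w\,\He_l(y)/\He_{l-1}(y)\ \leq\ \rho(U,j)\ \leq\ (\xi_m+1)\sqrt w .$$
Hence (3) holds for large $r$, and Theorem 4 applies.

Finally, if the inequalities are strict, then $D(a')$ is still nef when $a'$ is obtained by lowering all the $a_v$ by the same small amount. Raising all the $a_v$ by the same large amount gives an ample class, by the Grassmannian embedding of the Hilbert scheme. Since $D(a)$ lies strictly between the two, it is ample.\qed\enddemo

\proclaim{Corollary 7} Let $C$ be as in Theorem 6, and suppose that some $m$ components meet pairwise in exactly $r$ points. Then $a\sum x_v-\delta$ is nef on $\Hilb_m(C)$ if and only if
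$$a\geq\xi_m\sqrt{r/2},$$
and it is ample if and only if the inequality is strict.
\endproclaim

\demo{proof} For $a\geq\xi_m\sqrt w$, Lemma 2 compares any $m$ components with the constant weights $a$, $w$. It gives $\mu(U)\geq0$, strictly so if $a>\xi_m\sqrt w$. For the distinguished components we have $\mu(U)=w^{m/2}\He_m(a/\sqrt w)$, which is negative for $a$ just below $\xi_m\sqrt w$. Since $\sum x_v$ is nef, no smaller $a$ gives a nef class either.\qed\enddemo

\remark{Remark 7.1} Suppose $C$ has exactly $m$ components, meeting pairwise in $r$ points. Near the class of Corollary 7, the boundary of the set of nef $D(a)$ is then the hypersurface
$$\sum_{k\geq0}(-r/2)^k\,(2k-1)!!\ e_{m-2k}(a_1,\dots,a_m)=0,$$
where the $e_j$ are the elementary symmetric functions.\endremark

The threshold of Corollary 7 also occurs on smooth Hilbert schemes. For a smooth projective surface $S$ write $c_1(L^{[m]})=L^{(m)}-\delta$ on $\Hilb_m(S)$. The class $L^{(m)}$ depends linearly on $L$.

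\proclaim{Corollary 8} For every $m\geq2$ there are a smooth projective surface $S$ and an ample line bundle $L$ on $S$ such that
$$\inf\{t:\ tL^{(m)}-\delta\text{ is nef on }\Hilb_m(S)\}$$
is a positive rational multiple of $\xi_m$. For even $m\geq4$ this number has degree $m$ over $\Bbb Q$.
\endproclaim

\demo{proof} Let $C$ be very general with $m$ smooth rational components meeting pairwise in $2s^2$ points. Take the integer $s$ so large that Corollary 7 applies to all lengths $2,\dots,m$, and put $a=s\xi_m$. Embed $C$ in $\P^3$ with components of equal degree. Having only planar singularities, it lies on a smooth surface \cite{AK}. By adjunction the $C_v$ have equal self-intersection there. Blow up the same large number of general points on each $C_v$. We get a surface $S\supset C$ with $C\cdot C_v=-k<0$ for all $v$. It carries an ample divisor $A$ having the same degree $\alpha$ on all $C_v$.

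Call a real class $M$ on $S$ {\it good} if $M^{(l)}-\delta$ is nef on $\Hilb_l(S)$ for all $l\leq m$. Replacing $A$ by a multiple, we may assume that $A$ and $A+C$ separate all subschemes of length at most $m$. Their tautological bundles are then globally generated, so both classes are good. Put
$$\lambda=(\alpha-1)/k,\qquad L_0=A+\lambda C .$$
Then $L_0\cdot C_v=1$, and $L_0$ is an ample $\Bbb Q$-divisor by Nakai's criterion. Restriction to $\Hilb_m(C)$ shows that its threshold is at least $a$.

For the opposite inequality we show that $M_t=aA+tC$ is good for $0\leq t\leq a\lambda$. For $t\leq1$ this holds by convexity, since $a\geq1$. Suppose $M_{t-1}$ is good. Let $T$ be a smooth projective curve, and let $Z\subset S\times T$ be flat of length at most $m$ over $T$. Write $d(M,Z)$ for the degree on $T$ of the corresponding class $M^{(l)}-\delta$.

Let $Z'$ be the scheme residual to $C\times T$ in $Z$. It is flat over $T$, because $\O_{Z'}(-C)\subset\O_Z$. Let $Z''$ be the closure of the generic fibre of $Z\cap(C\times T)$. The kernel of $\O_Z\to\O_{Z''}$ contains $\O_{Z'}(-C)$ with finite colength. Hence
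$$d(M,Z)\geq d(M,Z'')+d(M-C,Z').$$
The difference of the two sides is that colength, so the inequality extends from line bundles to all real $M$. Take $M=M_t$. The first term on the right is nonnegative by Corollary 7, as $M_t\cdot C_v\geq a$. The second is nonnegative by assumption. So $M_t$ is good.

Thus $L_0$ has threshold exactly $a$, and we take $L=kL_0$. The last assertion is Schur's theorem that $\He_m$ is irreducible for even $m\geq4$ \cite{Sc}.\qed\enddemo

\remark{Remark 8.1} The nef cones of Hilbert schemes of surfaces that have been computed by means of stability conditions, as in \cite{BM, BH}, are bounded by linear or quadratic equations. We know of no earlier threshold of this kind having degree greater than $2$.\endremark

\remark{Remark 9} Theorem 6 locates the boundary of the nef cone only when some $m$ components meet pairwise in close to $r$ points. In particular it does not give the threshold of an irreducible curve. In the limiting case $\gamma=1$, all components of the Hilbert scheme have the same volume bound to leading order, and the error in Theorem 5 can no longer be absorbed. We expect volume to remain the only obstruction there, and also for very general smooth curves of large genus. A proof along the present lines would require an exact counterpart of Theorem 4 for the components with several points on the same $C_v$.\endremark

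\Refs
\widestnumber\key{SMLM}

\ref\key AK\by A. Altman and S. Kleiman\paper Bertini theorems for hypersurface sections containing a subscheme\jour Comm. Algebra\vol 7\yr 1979\pages 775--790\endref

\ref\key BM\by A. Bayer and E. Macr\`\i\paper MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations\jour Invent. Math.\vol 198\yr 2014\pages 505--590\endref

\ref\key BH\by B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf and X. Zhao\paper Nef cones of Hilbert schemes of points on surfaces\jour Algebra Number Theory\vol 10\yr 2016\pages 907--930\endref

\ref\key CK\by C. Ciliberto and A. Kouvidakis\paper On the symmetric product of a curve with general moduli\jour Geom. Dedicata\vol 78\yr 1999\pages 327--343\endref

\ref\key EL\by L. Ein and R. Lazarsfeld\paper Seshadri constants on smooth surfaces\jour Ast\'erisque\vol 218\yr 1993\pages 177--186\endref

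\ref\key G\by C. Godsil\paper Matchings and walks in graphs\jour J. Graph Theory\vol 5\yr 1981\pages 285--297\endref

\ref\key HLSZ\by K. He, Q. Li, X. Sun and J. Zhang\paper Quantum Lov\'asz local lemma: Shearer's bound is tight\finalinfo arXiv:1804.07055\endref

\ref\key HL\by O. Heilmann and E. Lieb\paper Theory of monomer-dimer systems\jour Comm. Math. Phys.\vol 25\yr 1972\pages 190--232\endref

\ref\key I\by A. Ito\paper Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies\finalinfo arXiv:2612.12634\endref

\ref\key Ki\by O. Kivinen\paper Homology of Hilbert schemes of reducible locally planar curves\finalinfo arXiv:1711.06444\endref

\ref\key Ko\by A. Kouvidakis\paper Divisors on symmetric products of curves\jour Trans. Amer. Math. Soc.\vol 337\yr 1993\pages 117--128\endref

\ref\key L\by R. Lazarsfeld\book Positivity in algebraic geometry I\publ Springer\yr 2004\endref

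\ref\key O1\by OpenAI\paper Nagata's conjecture for plane curves\finalinfo preprint, September 2026, github.com/openai/math\endref

\ref\key O2\by OpenAI\paper Maximal multipoint Seshadri constants in higher dimensions\finalinfo preprint, October 2026, github.com/openai/math\endref

\ref\key P\by G. Pacienza\paper On the nef cone of symmetric products of a generic curve\jour Amer. J. Math.\vol 125\yr 2003\pages 1117--1135\endref

\ref\key R\by Z. Ran\paper A note on Hilbert schemes of nodal curves\finalinfo arXiv:math/0410037\endref

\ref\key Ro\by J. Ross\paper Seshadri constants on symmetric products of curves\finalinfo arXiv:math/0608224\endref

\ref\key SMLM\by O. Sattath, S. Morampudi, C. Laumann and R. Moessner\paper When a local Hamiltonian must be frustration-free\jour Proc. Nat. Acad. Sci. USA\vol 113\yr 2016\pages 6433--6437\endref

\ref\key Sc\by I. Schur\paper Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen II\jour Sitzungsber. Preuss. Akad. Wiss.\yr 1929\pages 370--391\endref

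\ref\key Sh\by J. Shearer\paper On a problem of Spencer\jour Combinatorica\vol 5\yr 1985\pages 241--245\endref

\ref\key X\by G. Xu\paper Curves in $\P^2$ and symplectic packings\jour Math. Ann.\vol 299\yr 1994\pages 609--613\endref

\endRefs
\enddocument
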